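\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\numberwithin{equation}{section}

\title[Persistence of random Weyl polynomials]{Exact asymptotics and universality for the persistence probability of random Weyl polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Can and Pham proved that a Gaussian Weyl polynomial of even degree $n$ is positive on the real axis with probability $\exp(-2b\sqrt n+o(\sqrt n))$. We show that this probability is asymptotic to $Cn^{-3/16}e^{-2b\sqrt n}$. We also show that the exponent $2b$ is the same for all centered coefficients in the domain of attraction of the normal law, and that in this generality the error term $o(\sqrt n)$ cannot be improved. The corresponding results hold on the half axis.
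\end{abstract}
\maketitle

\section{Introduction}
Let $a_0,a_1,\ldots$ be i.i.d.\ real random variables, and let
$$f_n(x)=\sum_{k=0}^n a_k\frac{x^k}{\sqrt{k!}}$$
be the random Weyl polynomial. The typical behavior of its number of real roots is well understood, see \cite{DV} for Gaussian coefficients and \cite{AN,ANW2} for more general ones. This paper is about the rare event that there are no roots. We study the persistence probabilities
$$P_{n,1}=\pp(f_n(x)>0,\ \forall x\ge0),\qquad P_{n,2}=\pp(f_n(x)>0,\ \forall x\in\R).$$

For a centered stationary Gaussian process $X$, put $Q_X(T)=\pp(X>0\text{ on }[0,T])$. If the correlation of $X$ is nonnegative, Slepian's inequality shows that the persistence exponent $-\lim T^{-1}\log Q_X(T)$ exists. We need the processes $Z$ and $Y$ with correlations $e^{-t^2/2}$ and $\sech(t/2)$. Their exponents are positive, and we call them $b$ and $b_0$.

For Kac polynomials $\sum_{k\le n}a_kx^k$ of even degree, Dembo, Poonen, Shao and Zeitouni \cite{DPSZ} showed that the probability of no real root is $n^{-4b_0+o(1)}$ when the coefficients are centered and have all moments. Poonen and Stoll \cite{PoSt} had conjectured that the exponent is the same for all centered laws in the domain of attraction of the normal law. Ghosal and Mukherjee \cite{GM} proved this for finite variance. The value
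\begin{equation}\label{b0}
b_0=3/16
\end{equation}
was found by Poplavskyi and Schehr \cite{PS} and proved by FitzGerald, Tribe and Zaboronski \cite{FTZ}.

For Weyl polynomials with Gaussian coefficients, the exponent was predicted by Schehr and Majumdar \cite{SM}. Dembo and Mukherjee \cite{DM} treated intervals $[0,\sqrt n-o(\sqrt n)]$. Can and Pham \cite{CP} then proved the prediction:
\begin{equation}\label{CP}
\log P_{n,d}=-db\sqrt n+o(\sqrt n),\qquad d=1,2,
\end{equation}
with $n$ even if $d=2$. We know of no later improvement of the error term. For other coefficients, the only estimate we know is the upper bound $\exp(-c\sqrt n/\log^Cn)$ of Aguirre, Nguyen and Wang \cite{ANW}, which assumes a bounded density and a logarithmic Sobolev inequality.

We strengthen \eqref{CP} in two ways. First, we find the asymptotics of the probability itself.

\begin{theo}\label{thG}
Let the $a_k$ be standard normal. There are constants $C_1,C_2\in(0,\infty)$ such that
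\begin{itemize}
\item[(a)] $P_{n,1}\sim C_1\,n^{-3/32}e^{-b\sqrt n}$ as $n\to\infty$;
\item[(b)] $P_{n,2}\sim C_2\,n^{-3/16}e^{-2b\sqrt n}$ as $n\to\infty$ along even integers.
\end{itemize}
\end{theo}

Second, we prove universality under the hypothesis of Poonen and Stoll.

\begin{theo}\label{thU}
Let the law of $a_0$ be centered, nondegenerate and in the domain of attraction of the normal law (for instance, of finite variance). Then
\begin{itemize}
\item[(a)] $n^{-1/2}\log P_{n,1}\to-b$ as $n\to\infty$;
\item[(b)] $n^{-1/2}\log P_{n,2}\to-2b$ as $n\to\infty$ along even integers.
\end{itemize}
\end{theo}

No symmetry or density is assumed. Applying (b) to $f_n$ and $-f_n$ gives the same exponent for the probability of no real root. The next result shows that Theorem \ref{thU} admits no rate of convergence. In particular, Theorem \ref{thG} does not extend to all laws of finite variance.

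\begin{theo}\label{thN}
For every sequence $\eps_n\to0$ there is a centered law of finite variance for which $\log P_{n,d}\ge-db\sqrt n+\eps_n\sqrt n$, $d=1,2$, for infinitely many even $n$.
\end{theo}

We do not compute $b$, $C_1$ or $C_2$. We also leave open the second-order term for non-Gaussian coefficients with many moments.

The proof of Theorem \ref{thG} uses the fact that $f_n$ looks like $Z$ for $|x|<\sqrt n$, and like $Y$, run for time about $\log n$, for $|x|>\sqrt n$. The second region produces the power of $n$. The main step is to show that the cost of joining the two regions converges. The same step gives $Q_X(T)\sim c_Xe^{-\theta T}$ for every smooth stationary Gaussian process with nonnegative, exponentially decaying correlation (Theorem \ref{thS}). Expansions of this precision are raised as an open problem by Feng and Muirhead \cite{FM}. For the process $Y$, such an expansion was obtained in \cite{FTZ} from a Pfaffian structure.

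For Theorem \ref{thU} we split the coefficients into independent blocks and treat the extreme ones separately, as was done for Kac polynomials in \cite{DPSZ,GM}. An invariance principle handles the blocks. At the two ends we prescribe explicit patterns of coefficients, at a negligible cost.

Section \ref{pre} contains the general Gaussian lemmas. Theorem \ref{thG} is proved in Section \ref{secG}, and Theorems \ref{thU} and \ref{thN} in Section \ref{secU}.

\section{Preliminaries}\label{pre}
We treat parts (a) and (b) together. Put $\Sigma=\{1\}$ if $d=1$ and $\Sigma=\{1,-1\}$ if $d=2$. When $d=2$, the degree $n$ is always even. The positive constants $C,c$ may change from line to line. Let $e_n(z)=\sum_{k\le n}z^k/k!$. Since $(e^{-z}e_n(z))'=-e^{-z}z^n/n!$, we have, as in \cite[Lemma 4.1]{CP},
\begin{equation}\label{en}
e_n(z)\ge e^z\qquad\text{for $z\le0$ and $n$ even.}
\end{equation}

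Our Gaussian processes are indexed by points $t=(\bar t,\sigma)$ of the two lines $\R\times\{\pm1\}$. A \emph{domain} $D$ is a finite union of compact intervals of these lines. A \emph{cell} is a set $[k,k+1)\times\{\sigma\}$ with $k\in\Z$. For functions $g,h$ on $D$, always uniformly continuous on each cell, we put
$$\Pi_X(g,D)=\pp(X+g>0\text{ on }D),\qquad \|h\|_*=\sum_{\text{cells }J}\ \sup_{J\cap D}|h|.$$
We omit $X$ or $D$ when they are clear. Let $A\ge2$. A continuous centered Gaussian process $X$ with unit variance and correlation $K$ is \emph{$A$-regular} if $K\ge0$ and $\|X(s)-X(t)\|_{L^2}\le A|\bar s-\bar t|$ for $s,t$ on the same line. It is \emph{$A$-local} if moreover $K(s,t)\le Ae^{-|\bar s-\bar t|/A}$ for all $s,t$.

Besides the inequalities of Slepian, Dudley and Borell--TIS \cite{AT}, we use three classical facts.
\begin{itemize}
\item[-] (Pitt \cite{Pitt}) Increasing events of a Gaussian vector with nonnegative covariances are positively correlated.
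\item[-] (Pr\'ekopa \cite{Pre}) The function $g\mapsto\log\Pi(g)$ is concave.
\item[-] (Brascamp--Lieb \cite{BL}) If $\nu$ is a standard Gaussian measure conditioned on a convex set, then $\Var_\nu G\le\E_\nu|\nabla G|^2$.
\end{itemize}
These pass from finite sets to $D$ by monotone limits, because $\inf_D(X+g)$ has no atom \cite{Yl}.

Log-concavity is a familiar tool for changing the level in persistence problems, see \cite{FFM}. The following version has constants that do not depend on the size of the domain.

\begin{lem}\label{shift}
There is $\kappa=\kappa(A)$ such that the following hold for every $A$-regular process $X$ on a domain $D$.
\begin{itemize}
\item[(a)] If $E\subset D$ meets $N$ cells, then $\pp(X>2\text{ on }E)\ge e^{-\kappa N}$.
\item[(b)] If $g\ge-1$, then $\Pi(g+h)\le e^{\kappa\|h\|_*}\Pi(g)$ for all $h$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Cut each cell into $O(A)$ pieces of length at most $c/A$. Fix a point $t_0\in D$ in a piece and write $X=K(\cdot,t_0)X(t_0)+X^\perp$. The process $X^\perp$ is independent of $X(t_0)$, vanishes at $t_0$, and is $A$-Lipschitz in $L^2$. If $c$ is small, then on the piece $K(\cdot,t_0)\ge1/2$ and, by Dudley's inequality, $\E\sup|X^\perp|\le1/2$. So $X>2$ on the piece with probability at least $\frac12\pp(X(t_0)>6)$. Now apply Pitt's inequality.

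(b) By monotonicity we may take $h=\sum_Jc_J\one_J$ with $c_J\ge0$. Let $s=\sum_Jc_J$. Pitt's inequality and (a) give $\Pi(g-\one_J)\ge e^{-\kappa}\Pi(g)>0$. We have the convex combination
$$g=\frac{1}{1+s}(g+h)+\sum_J\frac{c_J}{1+s}(g-\one_J).$$
Concavity gives $(1+s)\log\Pi(g)\ge\log\Pi(g+h)+s(\log\Pi(g)-\kappa)$, which is (b).
\end{proof}

In the next proof we add small auxiliary processes and then apply Slepian's inequality. This device is adapted from \cite[Remark 1.7]{DM}. Splitting estimates for intervals whose separation exceeds their length are proved in \cite{FM}. In part (b) the separation is fixed and the lengths are arbitrary.

\begin{lem}\label{comp}
For all $A\geq 2$ and $\eps>0$ there are $\delta>0$ and $\ell_0\ge1$ such that the following hold for every $g\ge0$.
\begin{itemize}
\item[(a)] Let $X,X^*$ be $A$-regular on $D$, with $|K(s,t)-K^*(s,t)|\le w(s)^2w(t)^2$ and $\|w\|_*\le\delta$. Then $|\log\Pi_X(g)-\log\Pi_{X^*}(g)|\le\eps$.
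\item[(b)] Let $X$ be $A$-local on $D=D_1\cup D_2$, and let $\Gamma\subset\R$ have one or two points. Assume that $\dist(\bar t,\Gamma)\ge\ell_0$ on $D$, and that a point of $\Gamma$ lies between $\bar s$ and $\bar t$ whenever $s\in D_1$, $t\in D_2$. Then
$$|\log\Pi(g,D)-\log\Pi(g,D_1)-\log\Pi(g,D_2)|\le\eps.$$
\end{itemize}
\end{lem}

\begin{proof}
(a) We may assume that $\delta\le1$ and that $w\ge0$ is constant on cells. Let $U$ be a centered Gaussian process with covariance $K_U(s,t)=e^{-|\bar s-\bar t|}$ on each line and $K_U=0$ between the lines. Let $\zeta$ be standard normal. Take both independent of $X$ and $X^*$, and put $v=\sqrt{2A}\,w$. On each line $|K-K^*|\le A^2|\bar s-\bar t|^2$, so
$$|K-K^*|(s,t)\le w(s)w(t)\min(1,A|\bar s-\bar t|)\le v(s)v(t)\big(1-K_U(s,t)\big).$$
The final bound also holds between the lines. Thus $X+vU$ and $X^*+v\zeta$ have equal variances, and the second has the larger covariance. By Slepian's inequality and Lemma \ref{shift}(b),
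$$\pp(X+vU+g>0\text{ on }D)\le\E\,\Pi_{X^*}(g+v\zeta)\le\Pi_{X^*}(g)\,\E e^{\kappa\|v\|_*|\zeta|}.$$
Since $\E\|vU\|_*\le C\delta$, we have $\|vU\|_*\le\sqrt\delta$ with probability at least $1-C\sqrt\delta$. On that event, Lemma \ref{shift}(b) gives $\Pi_X(g+vU)\ge e^{-\kappa\sqrt\delta}\Pi_X(g)$. Hence $\Pi_X(g)\le e^\eps\Pi_{X^*}(g)$ for small $\delta$. The reverse bound follows by symmetry.

(b) Let $X^*$ consist of independent copies of $X$ on $D_1$ and on $D_2$. It is $A$-regular. Apply (a) with $w(t)=A^{1/4}e^{-\dist(\bar t,\Gamma)/(2A)}$, for which $\|w\|_*\le C(A)e^{-\ell_0/(2A)}$.
\end{proof}

The key lemma says that the cost of positivity in a fixed window does not depend on what happens far away. We write $D^\ell=\{t\in D:|\bar t|\ge\ell\}$.

\begin{lem}\label{ratio}
Let $I_n$ be compact intervals whose endpoints tend to $-\infty$ and $+\infty$. Let $X_n$ be $A$-local on $D_n=I_n\times\Sigma$, with correlations $K_n$ converging pointwise. Then for every $\ell\ge1$, the ratio $r_n=\Pi_{X_n}(0,D_n)/\Pi_{X_n}(0,D_n^\ell)$ converges to a positive limit.
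\end{lem}

\begin{proof}
By Pitt's inequality and Lemma \ref{shift}(a), $e^{-C\ell}\le r_n\le1$. Fix $\eps\in(0,1)$ and take $\ell_0$ from Lemma \ref{comp}. Let $\mathcal R$ be a fixed set of $N$ integers larger than $\ell+\ell_0$, and let $n$ be large. For $R\in\mathcal R$ put
$$V_R=\{t\in D_n:\big||\bar t|-R\big|\le\ell_0\},\qquad\xi_R=M\int_{V_R}X_n(t)\,dt,\qquad g_R(t)=\E[X_n(t)\xi_R].$$
Then $g_R\ge0$. Since $K_n\ge1/2$ at distances up to $1/A$ on a line, $g_R\ge M/(2A)$ on $V_R$. By Dudley's inequality we can fix $M=M(A,\eps)$ so that
\begin{equation}\label{bump}
\Pi(g_R,V_R)\ge e^{-\eps}.
\end{equation}
Below, $C$ depends only on $A$ and $\eps$. The decay of $K_n$ gives $\|g_R\|_*\le C$ and $0\le\Cov(\xi_R,\xi_{R'})\le Ce^{-|R-R'|/A}$.

We first show that for most $R$, adding $g_R$ hardly changes the ratio. Let $\nu$ be $\pp$ conditioned on $\{X_n>0\text{ on }D_n^\ell\}$, and let $F$ be the indicator of $\{X_n>0\text{ on }D_n\}$, so that $r_n=\E_\nu F$. The Cameron--Martin formula reads
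$$\E\big[e^{\lambda\xi_R};\,X_n>0\text{ on }D\big]=e^{\lambda^2\Var(\xi_R)/2}\,\Pi(\lambda g_R,D).$$
Together with Lemma \ref{shift}(b), it gives $\E_\nu e^{\xi_R}\ge1$, $\E_\nu e^{2\xi_R}\le C$ and
$$\tilde r_{n,R}:=\frac{\Pi(g_R,D_n)}{\Pi(g_R,D_n^\ell)}=\frac{\E_\nu[Fe^{\xi_R}]}{\E_\nu e^{\xi_R}}.$$
Hence $|r_n-\tilde r_{n,R}|\le|\Cov_\nu(F,e^{\xi_R})|$. Let $G=\sum_R\pm e^{\xi_R}$, with the signs of these covariances. The conditioning event is convex, so the Brascamp--Lieb inequality gives
$$\Var_\nu G\le\sum_{R,R'\in\mathcal R}\Cov(\xi_R,\xi_{R'})\,\E_\nu e^{\xi_R+\xi_{R'}}\le CN.$$
Therefore, if $N$ is large enough in terms of $A$ and $\eps$,
\begin{equation}\label{avg}
\frac1N\sum_{R\in\mathcal R}|r_n-\tilde r_{n,R}|\le\frac{\Cov_\nu(F,G)}N\le\frac C{\sqrt N}\le\eps.
\end{equation}

Next we show that adding $g_R$ screens off the exterior. By \eqref{bump} and Pitt's inequality, deleting the interior of $V_R$ changes $\Pi(g_R,D_n)$ and $\Pi(g_R,D_n^\ell)$ by factors in $[1,e^\eps]$. We then split both by Lemma \ref{comp}(b) with $\Gamma=\{-R,R\}$. The outer factors cancel, and we get
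$$\Big|\log\frac{\tilde r_{n,R}}{r_{n,R}}\Big|\le3\eps,\qquad\text{where}\quad r_{n,R}=\frac{\Pi(g_R,\{|\bar t|\le R-\ell_0\})}{\Pi(g_R,\{\ell\le|\bar t|\le R-\ell_0\})}\le1.$$
The $K_n$ are uniformly Lipschitz, so $K_n$ and $g_R$ converge uniformly on these fixed domains. By Lemmas \ref{shift}(b) and \ref{comp}(a), each $r_{n,R}$ converges as $n\to\infty$. By \eqref{avg}, $r_n$ is within $4\eps$ of the convergent sequence $N^{-1}\sum_Rr_{n,R}$. As $\eps$ is arbitrary, $r_n$ converges.
\end{proof}

\begin{theo}\label{thS}
Let $X$ be a centered stationary Gaussian process whose correlation $K$ is $C^2$ and satisfies $0\le K(t)\le Ce^{-c|t|}$. Let $\theta$ be its persistence exponent. Then $e^{\theta T}Q_X(T)$ converges to a limit in $(0,\infty)$ as $T\to\infty$.
\end{theo}

\begin{proof}
Normalize $X$ to have unit variance; it is then $A$-local for some $A$. Put $\psi(T)=\log Q_X(T)+\theta T=o(T)$. Fix $\eps>0$ and let $\ell=\ell_0$ be given by Lemma \ref{comp}. By Lemma \ref{ratio}, applied along arbitrary sequences $T\to\infty$, the ratio
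$$Q_X(2T+2\ell)\big/\pp(X(t)>0\text{ for }\ell\le|t|\le T+\ell)$$
has a positive limit. By Lemma \ref{comp}(b), the denominator is $Q_X(T)^2$ up to a factor $e^{\pm\eps}$. So there is a constant $c_\eps$ such that $\tilde\psi=\psi+c_\eps$ satisfies
$$|\tilde\psi(2T+2\ell)-2\tilde\psi(T)|\le2\eps\qquad\text{for all large }T.$$
Iterating with $T_0=T$ and $T_{j+1}=2T_j+2\ell$ gives $|\tilde\psi(T)-2^{-j}\tilde\psi(T_j)|\le2\eps$. Since $\tilde\psi(T_j)=o(2^j)$, we get $|\psi(T)+c_\eps|\le2\eps$ for all large $T$. Hence $\psi$ has a finite limit.
\end{proof}

\section{Persistence probability for Gaussian coefficients}\label{secG}
Let $T_n=\log(2\sqrt n+1)$ and $D_n=[-\sqrt n-1,T_n]\times\Sigma$. To $t=(\bar t,\sigma)\in D_n$ we attach $x\in[0,\infty]$ by
$$x=\sqrt n+1+\bar t\quad\text{if }\bar t\le0,\qquad\quad x=\frac{\sqrt n}y,\quad y=\tanh\frac{T_n-\bar t}2\quad\text{if }\bar t\ge0.$$
The two formulas agree at $\bar t=0$. We write $x',y'$ for the values attached to a second point $s$. Put $X_n(t)=f_n(\sigma x)/\sqrt{e_n(x^2)}$, extended continuously by the value $a_n$ at $x=\infty$. Then $P_{n,d}=\Pi_{X_n}(0,D_n)$.

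Take $Z$ and $Y$ independent, and define on $D_n^1$ the regular process
$$X_n^*(t)=Z(\sigma x)\quad\text{if }\bar t\le-1,\qquad X_n^*(t)=Y(\sigma(T_n-\bar t))\quad\text{if }\bar t\ge1.$$
Let $K_n$ and $K_n^*$ be the correlations of $X_n$ and $X_n^*$. Theorem \ref{thG} follows from three claims, in which the constants do not depend on $n$.
\begin{itemize}
\item[(c1)] $X_n$ is $A$-local for some $A$.
\item[(c2)] $K_n$ converges pointwise.
\item[(c3)] $|K_n(s,t)-K_n^*(s,t)|\le Ce^{-c(|\bar s|+|\bar t|)}$ for $s,t\in D_n^1$.
\end{itemize}

\medskip
\noindent{\bf Proof of Theorem \ref{thG}}. Fix $\eps>0$. By (c1), (c3) and Lemma \ref{comp}(a), there is $\ell$ such that for all large $n$, the probability $\Pi_{X_n}(0,D_n^\ell)$ is within a factor $e^{\pm\eps}$ of
$$\Pi_{X_n^*}(0,D_n^\ell)=Q_Z\big(d(\sqrt n+1-\ell)\big)\,Q_Y\big(d(T_n-\ell)\big).$$
By Theorem \ref{thS} and \eqref{b0}, this is asymptotic to a positive multiple of $e^{-db\sqrt n}n^{-3d/32}$. By (c1), (c2) and Lemma \ref{ratio}, $P_{n,d}/\Pi_{X_n}(0,D_n^\ell)$ has a positive limit. So the upper and lower limits of $\log(n^{3d/32}e^{db\sqrt n}P_{n,d})$ are finite and differ by at most $2\eps$. \hfill$\square$

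\medskip
To prove the claims, write $X_n(t)=\sum_ka_k\phi_t(k)$ with $\phi_t(k)=\sigma^k\sqrt{\pi_x(k)}$. Here $\pi_x$ is the law of a Poisson variable $N_x$ of mean $x^2$ conditioned on $N_x\le n$. For $\bar t\ge0$, let $G_y$ have the geometric law $\pp(G_y=j)=(1-y^2)y^{2j}$, $j\ge0$. Then
$$\pi_x(n-j)=\frac{c_j\,\pp(G_y=j)}{\E c_{G_y}},\qquad c_j=\prod_{i=0}^{j-1}\Big(1-\frac in\Big),\qquad\max\Big(0,1-\frac{j^2}n\Big)\le c_j\le1.$$
We have
\begin{equation}\label{low}
\pp(N_x\le n)\ge c\quad\text{if }\bar t\le0,\qquad\quad\E c_{G_y}\ge3/8\quad\text{if }\bar t\ge0.
\end{equation}
The first bound follows from the central limit theorem. The second holds because $c_j\ge3/4$ for $j\le\sqrt n/2$, and $\pp(G_y>\sqrt n/2)\le y^{\sqrt n}\le1/2$.

Define unit vectors of $\ell^2(\Z)$ by $\phi_t^*(k)=\sigma^k\sqrt{\pp(N_x=k)}$ if $\bar t<0$, and by $\phi_t^*(n-j)=\sigma^j\sqrt{\pp(G_y=j)}$ if $\bar t\geq 0$. Let $\sigma'$ be the sign of $s$. Summing the series gives
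\begin{equation}\label{model}
\langle\phi_s^*,\phi_t^*\rangle=
\begin{cases}
e^{-(\sigma x-\sigma'x')^2/2}&\text{if }\bar s,\bar t<0,\\
\sech\frac12\big(\sigma(T_n-\bar t)-\sigma'(T_n-\bar s)\big)&\text{if }\bar s,\bar t\geq 0.
\end{cases}
\end{equation}
On $D_n^1$, both expressions equal $K_n^*(s,t)$.

\medskip
\noindent{\it Proof of Claim (c1)}. By \eqref{en}, $K_n\ge0$. Differentiating $\phi_t$ gives
$$\|\partial_{\bar t}\phi_t\|^2=\Var(\pi_x)\,(\partial_{\bar t}\log x)^2.$$
If $\bar t<0$, then $\partial_{\bar t}\log x=1/x$, and \eqref{low} gives $\Var(\pi_x)\le C\,\E(N_x-x^2)^2=Cx^2$. If $\bar t>0$, then $\partial_{\bar t}\log x=(1-y^2)/(2y)$ and $\Var(\pi_x)\le C\,\E G_y^2\le Cy^2/(1-y^2)^2$. So $\|\partial_{\bar t}\phi_t\|\le C$, and $X_n$ is regular.

Since $K_n(s,t)\le\sum_k\sqrt{\pi_x(k)\pi_{x'}(k)}$, it suffices to check the decay on the line $\sigma=1$. By \eqref{low} and \eqref{model}, $K_n(s,t)\le Ce^{-|\bar s-\bar t|/2}$ when $\bar s$ and $\bar t$ lie on the same side of $0$. Moreover
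$$\log K_n(s,t)=\Lambda\Big(\frac{z+z'}2\Big)-\frac{\Lambda(z)+\Lambda(z')}2,\qquad z=2\log x,\quad z'=2\log x',$$
where $\Lambda(z)=\log e_n(e^z)$ is convex. So $K_n(s,t)$ decreases when the interval between $\bar s$ and $\bar t$ is enlarged. If $\bar s<0<\bar t$, comparison with the longer of $[\bar s,0]$ and $[0,\bar t]$ gives $K_n(s,t)\le Ce^{-|\bar s-\bar t|/4}$. \hfill$\square$

\medskip
\noindent{\it Proof of Claim (c2)}. For fixed $t$ we have $x-\sqrt n\to\alpha$, where $\alpha=1+\bar t$ if $\bar t\le0$ and $\alpha=e^{\bar t}$ if $\bar t\ge0$. Let $\alpha'$ correspond to $s$, and let $\Phi$ be the standard normal distribution function. For $s,t$ on the same line, the central limit theorem for Poisson variables gives
$$K_n(s,t)=\frac{e_n(xx')}{\sqrt{e_n(x^2)e_n(x'^2)}}\longrightarrow e^{-(\alpha-\alpha')^2/2}\frac{\Phi(-\alpha-\alpha')}{\sqrt{\Phi(-2\alpha)\Phi(-2\alpha')}}.$$
On different lines, $K_n(s,t)=\sum_k(-1)^k\sqrt{\pi_x(k)\pi_{x'}(k)}$. This is the alternating sum of a unimodal sequence whose largest term is $O(n^{-1/2})$, so it tends to $0$. \hfill$\square$

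\medskip
\noindent{\it Proof of Claim (c3)}. If $\bar t\le-1$, then $\langle\phi_t,\phi_t^*\rangle=\sqrt{\pp(N_x\le n)}$. Chernoff's bound gives
$$\|\phi_t-\phi_t^*\|^2\le2\pp(N_x>n)\le2e^{-(\sqrt n-x)^2}\le Ce^{-2|\bar t|}.$$
If $\bar t\ge1$, then $\langle\phi_t,\phi_t^*\rangle\ge\E c_{G_y}$ and $1-y\ge e^{\bar t-T_n}\ge e^{\bar t}/(3\sqrt n)$. Hence
$$\|\phi_t-\phi_t^*\|^2\le\frac{2\,\E G_y^2}n\le\frac4{n(1-y)^2}\le36e^{-2\bar t}.$$
So $|K_n-K_n^*|\le Ce^{-\min(|\bar s|,|\bar t|)}$ when $\bar s$ and $\bar t$ have the same sign. By (c1) and \eqref{model}, also $|K_n-K_n^*|\le Ce^{-c|\bar s-\bar t|}$. The geometric mean of the two bounds gives the claim. For opposite signs, the second bound suffices. \hfill$\square$

\section{Persistence probability for general coefficients}\label{secU}
Theorem \ref{thU} consists of the two bounds
\begin{align}
\limsup_{n\to\infty}n^{-1/2}\log P_{n,d}&\le-db,\label{up}\\
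\liminf_{n\to\infty}n^{-1/2}\log P_{n,d}&\ge-db.\label{lo}
\end{align}
Constants may now depend on the law of $a_0$.

Let $S_m=a_1+\dots+a_m$. We use the following standard consequences of the hypothesis, see \cite[XVII.5]{Fe} and \cite{Sk}. There is a continuous nondecreasing $\beta:[0,\infty)\to[1,\infty)$, regularly varying with index $1/2$, such that $u\mapsto S_{\lfloor2xu\rfloor}/\beta(x)$ converges in law to standard Brownian motion as $x\to\infty$. Moreover $m\E[a_0^2;|a_0|\le\beta(m)]=O(\beta(m)^2)$ and $m\E[|a_0|;|a_0|>\beta(m)]=O(\beta(m))$. Truncation and Potter's bound then give
\begin{equation}\label{beta}
\E|S_m|\le C\beta(m),\qquad\frac{\beta(x')}{\beta(x)}\le C\,\frac{1+x'}{1+x}\quad\text{for }x'\ge x\ge0.
\end{equation}

For $x\ge0$ put
$$w_k(x)=\frac{x^k/\sqrt{k!}}{\max_{j\ge0}x^j/\sqrt{j!}}.$$
This sequence is unimodal in $k$, with its maximum at $\lfloor x^2\rfloor$. Stirling's formula gives $\pp(N_x=k)\le C(1+k)^{-1/2}e^{-(x-\sqrt k)^2}$, and $\max_j\pp(N_x=j)\ge c/(1+x)$. These bounds and the local limit theorem yield
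\begin{equation}\label{w}
w_k(x)\le Ce^{-(x-\sqrt k)^2/4},\qquad w_k(x)=e^{-(x-\sqrt k)^2}+o(1).
\end{equation}
The second relation holds uniformly as $x\to\infty$ with $x-\sqrt k$ bounded.

Let $L$ be a large integer and $R=L^{3/4}$. The constants $C,c$ do not depend on $L$. A \emph{block} is a set $\kB=[p,q)\cap\Z$, with integers $0\le p<q$ and $\sqrt q-\sqrt p\le L+1$. We put
$$F_\kB(\sigma,x)=\sum_{k\in\kB}\sigma^ka_kw_k(x),\qquad M_\kB=\frac1{\beta(\sqrt p)}\max_{\sigma\in\Sigma}\max_{l\le q}\Big|\sum_{p\le k<l}\sigma^ka_k\Big|.$$
Note that $f_n(\sigma x)$ has the sign of $\sum_{k\le n}\sigma^ka_kw_k(x)$.

\begin{lem}\label{block}
The following hold for every block $\kB$.
\begin{itemize}
\item[(i)] $\pp(M_\kB\ge\lambda)\le CL^2/\lambda$ for all $\lambda>0$.
\item[(ii)] With $\Delta=\dist(x,[\sqrt p,\sqrt q])$,
$$|F_\kB(\sigma,x)|\le2\beta(\sqrt p)M_\kB\max_{k\in\kB}w_k(x)\le CLM_\kB\,\beta(x)e^{-\Delta^2/5}.$$
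\item[(iii)] Let $p\to\infty$ and $\sqrt q-\sqrt p\to L$. Then the processes $s\mapsto F_\kB(\sigma,\sqrt p+s)/\beta(\sqrt p+s)$, $\sigma\in\Sigma$, converge jointly in law, locally uniformly, to $\int_0^Le^{-(s-u)^2}dB_\sigma(u)$. Here the $B_\sigma$ are independent standard Brownian motions. Jointly with these processes, $M_\kB$ converges to $\max_\sigma\sup_{[0,L]}|B_\sigma|$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $q-p\le CL^2(1+\sqrt p)$. Separating even and odd indices, \eqref{beta} gives $\E|\sum_{k\in\kB}\sigma^ka_k|\le CL^2\beta(\sqrt p)$. Now apply Doob's inequality.

(ii) The first inequality is summation by parts against a unimodal sequence. The second follows from \eqref{w} and $\beta(\sqrt p)\le CL(1+\Delta)\beta(x)$.

(iii) For $u\in[0,L]$, let $S^\sigma(u)$ be the sum of $\sigma^ka_k/\beta(\sqrt p)$ over $p\le k<p+u(q-p)/L$. Since $(q-p)/L\sim2\sqrt p$, the even and odd parts converge to independent Brownian motions of variance $u/2$. Hence $(S^\sigma)_\sigma$ converges to $(B_\sigma)_\sigma$. By Skorokhod's representation we may assume that the convergence is almost surely uniform. By \eqref{w}, the weights $w_k(\sqrt p+s)$, viewed as functions of $u$, converge to $e^{-(s-u)^2}$, uniformly for bounded $s$. Their total variation is at most $2$. Summing by parts and approximating $B_\sigma$ uniformly by smooth functions, we obtain the convergence of the weighted sums. Finally, $\beta(\sqrt p+s)/\beta(\sqrt p)\to1$ locally uniformly.
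\end{proof}

The drift $\gamma$ in the next lemma is needed only for Theorem \ref{thN}.

\begin{lem}\label{brown}
Let $B$ be a standard Brownian motion, $B^\gamma(u)=B(u)+\gamma u$ and $W^\gamma(s)=\int_0^Le^{-(s-u)^2}dB^\gamma(u)$. There is an absolute constant $c_0\in(0,1]$ such that, as $L\to\infty$, uniformly in $\gamma\in[0,1]$:
\begin{itemize}
\item[(i)] $\pp(W^0\ge-1/L\text{ on }[R,L-R])\le e^{-bL+o(L)}$;
\item[(ii)] with probability at least $e^{-(b-c_0\gamma)L-o(L)}$,
$$W^\gamma>1/L\text{ on }[-1,L+1],\qquad W^\gamma>0\text{ on }[-R,L+R],\qquad\sup_{[0,L]}|B^\gamma|<L^2.$$
\end{itemize}
\end{lem}

\begin{proof}
Extend $B$ to $\R$. Comparing covariances, we may write $\int_\R e^{-(s-u)^2}dB(u)=\varkappa Z(s)$ with $\varkappa=(\pi/2)^{1/4}\in(1,\sqrt\pi)$. On $[R,L-R]$, the process $\varkappa Z-W^0$ and its derivative have variance at most $Ce^{-R^2}$. By the Borell--TIS inequality, outside an event of probability $e^{-L^2}$ we have
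$$|W^0-\varkappa Z|\le1/L\quad\text{and}\quad W^\gamma\ge\varkappa(Z+\gamma)-1/L\qquad\text{on }[R,L-R].$$
By Lemma \ref{shift}(b), shifting the level by $2/L$ on an interval of length at most $L$ changes a persistence probability of $Z+\gamma$ by a bounded factor. This proves (i). It also gives
$$\pp(W^\gamma>1/L\text{ on }[R,L-R])\ge c\,\Pi_Z(\gamma,[0,L])-e^{-L^2}.$$
Choose $\lambda\ge\max(1,b)$ with $\Pi_Z(\lambda,[0,1])\ge e^{-b/2}$. By Pitt's inequality, $\Pi_Z(\lambda,[0,L])\ge e^{-bL/2}$. Concavity between the levels $0$ and $\lambda$ gives $\Pi_Z(\gamma,[0,L])\ge e^{-(b-c_0\gamma)L-o(L)}$, with $c_0=b/(2\lambda)$.

It remains to treat the ends. Let $\widehat W=W^0/\sqrt{\Var W^0}$. Then $\E\widehat W'(s)^2$ is four times the variance of the density proportional to $e^{-2(s-u)^2}\one_{[0,L]}(u)$. By the Brascamp--Lieb inequality it is at most $1$, so $\widehat W$ is $2$-regular. By Lemma \ref{shift}(a), $\widehat W>2$ on $[-R,R]\cup[L-R,L+R]$ with probability at least $e^{-CR}$. We have $W^\gamma\ge W^0$, and $\Var W^0\ge c$ on $[-1,L+1]$. Pitt's inequality now gives the first two conditions of (ii) with the stated probability. The third fails with probability at most $e^{-cL^3}$.
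\end{proof}

\noindent{\bf Proof of \eqref{up}}. Consider the blocks $\kB_j=\{k\le n:jL\le\sqrt k<(j+1)L\}$ for $0\le j\le J=\lfloor\sqrt n/L\rfloor$. Write $F_j,M_j$ for $F_{\kB_j},M_{\kB_j}$. Let $E_j$ be the event that $F_j(\sigma,x)\ge-\beta(x)/L$ for all $\sigma\in\Sigma$ and $x\in[jL+R,(j+1)L-R]$. Put $\rho_j=\lfloor10R^{-2}\log^+M_j\rfloor$.

Suppose that $|i-j|>\rho_i$ for all $i\ne j$. Then $M_i\le e^{R^2|i-j|/10}$. For $x$ in the above interval, Lemma \ref{block}(ii) gives
$$\sum_{i\ne j}|F_i(\sigma,x)|\le CL\beta(x)\sum_{i\ne j}e^{-R^2|i-j|/10}\le\beta(x)/L.$$
For such $j$, persistence implies $E_j$. So on the persistence event, at most $2\sum_i\rho_i$ of the events $E_j$ fail. Put $\vartheta=e^{2bL}$. By independence of the blocks,
$$P_{n,d}\le\prod_{j=0}^J\E\,\vartheta^{2\rho_j-\one_{E_j^c}}\le\prod_{j=0}^J\Big(\pp(E_j)+\vartheta^{-1}+\sum_{l\ge1}\vartheta^{2l}\,\pp(\rho_j\ge l)\Big).$$
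By Lemma \ref{block}(i), $\pp(\rho_j\ge l)\le CL^2e^{-lR^2/10}$. As $R^2=L^{3/2}$, the sum over $l$ is at most $\vartheta^{-1}$ for large $L$. By Lemmas \ref{block}(iii) and \ref{brown}(i) and the portmanteau theorem, $\pp(E_j)\le e^{-dbL+o(L)}$ for $j_0(L)\le j<J$. The remaining factors are at most $3$. Letting $n\to\infty$ and then $L\to\infty$ proves \eqref{up}. \hfill$\square$

\medskip
\noindent{\bf Proof of \eqref{lo}}. Choose $v_+>0>v_-$ in the support of $a_0$, and an even integer $r\ge4(v_+-v_-)/v_+$. Let $m\sim n^{2/5}$ be a multiple of $r$, and put $n'=n+1-m$. We fix $L$, then a large $N$, and then let $n\to\infty$. Put $J=\lfloor(\sqrt{n'}-N)/L\rfloor$ and $p_J=n'$. For $0\le j<J$, let $p_j$ be the least odd integer with $\sqrt{p_j}\ge\sqrt{n'}-(J-j)L$. Then $N\le\sqrt{p_0}\le N+L+1$ and $\sqrt{p_{j+1}}-\sqrt{p_j}=L+O(p_j^{-1/2})$.

We split $\sum_{k\le n}\sigma^ka_kw_k(x)=F_{\rm low}+F_{\rm mid}+F_{\rm top}$ according to whether $k<p_0$, $p_0\le k<n'$ or $k\ge n'$. The three parts are independent. We use two claims about the outer parts. In both, the inequalities hold for all $\sigma\in\Sigma$.
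\begin{itemize}
\item[(d1)] For every large odd $p_0$, with positive probability, $F_{\rm low}>0$ for all $x\ge0$ and $F_{\rm low}\ge c(1+x)$ for $x\le\sqrt{p_0}$. Here $c$ does not depend on $p_0$.
\item[(d2)] For large $n$, with probability at least $e^{-Cm}$, we have $F_{\rm top}\ge cm\,w_{n'}(x)$ for $x\ge\sqrt{n'}$ and $F_{\rm top}\ge-1/n$ for all $x\ge0$.
\end{itemize}

Now let $F_j,M_j$ refer to the block $[p_j,p_{j+1})\cap\Z$. Let $H_j$ be the event that $M_j<L^2$ and that, for all $\sigma\in\Sigma$,
$$F_j(\sigma,x)>\frac{\beta(x)}L\ \text{ if }x-\sqrt{p_j}\in[-1,L+1],\qquad F_j(\sigma,x)>0\ \text{ if }x-\sqrt{p_j}\in[-R,L+R].$$
These conditions are open. By Lemmas \ref{block}(iii) and \ref{brown}(ii), if $N$ is large then
\begin{equation}\label{Hj}
\pp(H_j)\ge e^{-dbL-o(L)}\qquad\text{for all }0\leq j<J.
\end{equation}
Assume that all the $H_j$ and the events in (d1) and (d2) occur. We check positivity in three ranges.

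For $x\le\sqrt{p_0}$, Lemma \ref{block}(ii) gives $|F_{\rm mid}|\le CL^3\beta(x)e^{-(\sqrt{p_0}-x)^2/5}$. Since $\beta(x)=o(x)$, this is at most $c(1+x)/2$ when $N$ is large, with $c$ from (d1). The total is then at least $c/2-1/n>0$.

For $\sqrt{p_0}\le x\le\sqrt{n'}$, one block contributes more than $\beta(x)/L$, and all blocks with $\Delta\le R-1$ contribute positively. The others together contribute at most $CL^3\beta(x)e^{-(R-1)^2/5}\le\beta(x)/(2L)$ in absolute value. The total is at least $1/(2L)-1/n>0$.

For $x\ge\sqrt{n'}$ and $k\le n'$, we have $w_k(x)\le w_{n'}(x)w_k(\sqrt{n'})$. The first inequality of Lemma \ref{block}(ii) and \eqref{w} give $|F_{\rm mid}|\le CL^2\beta(\sqrt n)w_{n'}(x)$. As $\beta(\sqrt n)=n^{1/4+o(1)}=o(m)$, this is smaller than $F_{\rm top}$, and the total is again positive.

For fixed $L$ and $N$, the integer $p_0$ takes finitely many values. We conclude that
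\begin{equation}\label{prod}
P_{n,d}\ge c(L,N)\,e^{-Cm}\prod_{j<J}\pp(H_j).
\end{equation}
Since $J\le\sqrt n/L$ and $m=o(\sqrt n)$, the bound \eqref{lo} follows from \eqref{Hj} on letting $L\to\infty$. It remains to prove the two claims.

\medskip
\noindent{\it Proof of Claim (d1)}. The logarithm of an exponential variable is infinitely divisible. So a standard exponential variable is, in law, the product of two independent copies of some $\chi>0$, and $\E\chi^k=\sqrt{k!}$. This is the known reason for the positivity of the Le Roy function, see for example \cite{BSV}. As $p_0-1$ is even, \eqref{en} gives
\begin{equation}\label{leroy}
\sum_{k<p_0}\frac{(-x)^k}{\sqrt{k!}}=\E\,e_{p_0-1}(-x\chi)\ge\E e^{-x\chi}>0\qquad(x\ge0).
\end{equation}

Let $\mathcal S=\{k\equiv1\bmod r:\ r^2\le k<p_0-r\}$, a set of odd integers. Put $\Theta=\sum_{k<p_0}w_k(x)$ and $\Theta'=\sum_{k\in\mathcal S}w_k(x)$. For $k\ge r^2$ and $0<i<r/2$,
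$$\frac{(k+i)!\,(k-i)!}{k!^2}\le e^{i^2/(k-i)}\le2,\qquad\text{so}\qquad w_{k+i}+w_{k-i}\ge2\sqrt{w_{k+i}w_{k-i}}\ge w_k.$$
Summing over $i$ and over $k\in\mathcal S$ gives $\Theta'\le2\Theta/r$.

Suppose first that $a_k=v_-$ on $\mathcal S$ and $a_k=v_+$ for the other $k<p_0$. By the choice of $r$ and by \eqref{leroy},
\begin{align*}
F_{\rm low}(1,x)&=v_+\Theta-(v_+-v_-)\Theta'\ge v_+\Theta/2,\\
F_{\rm low}(-1,x)&\ge v_+w_0(x)\E e^{-x\chi}+(v_+-v_-)\Theta'.
\end{align*}
Both are at least $\frac{v_+}2\max(w_0(x)\E e^{-x\chi},\Theta')>0$. There is $x_0$, independent of $p_0$, such that $\Theta'\ge cx$ for $x_0\le x\le\sqrt{p_0}$. Indeed, at least $cx$ indices $k\in\mathcal S$ satisfy $x-1\le\sqrt k\le x$, and each has $w_k(x)\ge c$ by \eqref{w}. On $[0,x_0]$, the function $w_0(x)\E e^{-x\chi}$ is bounded below. So both inequalities of (d1) hold for these coefficients.

The corresponding polynomial has even degree $p_0-1$ and a positive leading coefficient. Hence both inequalities survive, with $c$ halved, under small perturbations of the coefficients. Such a neighborhood has positive probability. \hfill$\square$

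\medskip
\noindent{\it Proof of Claim (d2)}. Divide $a_n,a_{n-1},\ldots,a_{n'}$, in this order, into $m/r$ groups $(\xi_0,\ldots,\xi_{r-1})$. In each group we require
$$|\xi_i-v_+|<v_+/2\ \text{ for }i<r-1,\qquad|\xi_{r-1}-v_-|<|v_-|/2,\qquad\xi_{2i}\ge\xi_{2i+1}\ \text{ for }i<r/2.$$
By exchangeability this has positive probability for one group, hence probability at least $e^{-Cm}$ for all groups. For both signs $\sigma$, the partial sums of $\sigma^i\xi_i$ in a group are then nonnegative, and the full sum is at least $v_+/2$. So the sums $s_j=\sum_{i\le j}\sigma^ia_{n-i}$ satisfy $0\le s_j\le Cm$ and $s_{m-1}\ge cm$. Put $\omega_j=w_{n-j}(x)$. Since $\sigma^n=1$,
$$F_{\rm top}=s_{m-1}\omega_{m-1}+\sum_{j<m-1}s_j(\omega_j-\omega_{j+1}),\qquad\frac{\omega_{j+1}}{\omega_j}=\frac{\sqrt{n-j}}x.$$
If $x\ge\sqrt n$, the last sum is nonnegative. If $\sqrt n-n^{1/20}\le x\le\sqrt n$, then $\omega_{j+1}/\omega_j=1+O(n^{-9/20})$. As $mn^{-9/20}\to0$, the sum is then $o(m\omega_{m-1})$. In both cases $F_{\rm top}\ge cm\,w_{n'}(x)$. For smaller $x$, \eqref{w} gives $|F_{\rm top}|\le Cme^{-n^{1/10}/5}\le1/n$. This proves (d2) and completes the proof of Theorem \ref{thU}. \hfill$\square$

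\medskip
\noindent{\bf Proof of Theorem \ref{thN}}. Write $P_{n,d}(a)$ for the persistence probability when the coefficients have the law of $a$. Let $a$ be centered with variance $\tau^2\in[1,2]$, let $0<\gamma\le1/2$, and put $c_1=c_0/4$. We first show that
\begin{equation}\label{drift}
\liminf_{n\to\infty}n^{-1/2}\log P_{n,d}(a+\gamma n^{-1/4})\ge-db+c_1\gamma.
\end{equation}
We run the proof of \eqref{lo} for the shifted coefficients, with $\beta(x)=\max(1,\tau\sqrt{2x})$. The events used in (d1) and (d2) are defined by fixed open neighborhoods of $v_\pm$ and by order relations. Their probability bounds therefore persist for large $n$. The positivity check was deterministic, so \eqref{prod} still holds.

In block $j$, the shift changes the walk $S^{-1}$ in the proof of Lemma \ref{block}(iii) by $o(1)$ as $p_j\to\infty$. It adds $\gamma_ju+o(1)$ to $S^{1}(u)$, where
$$\gamma_j=\sqrt2\,\gamma\,(p_j/n)^{1/4}/\tau\in[0,1].$$
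We apply that proof along subsequences on which $\gamma_j$ converges, and use Lemma \ref{brown}(ii). For large $N$ this gives $\pp(H_j)\ge e^{-(db-c_0\gamma_j)L-o(L)}$. There are $(1+o(1))\sqrt n/(2L)$ blocks with $p_j\ge n/4$, and each has $\gamma_j\ge\gamma/2$. This proves \eqref{drift}.

We now create such shifts by means of rare negative jumps. Let $a^{(0)}$ be standard normal. For $i\ge1$ and an even integer $n_i$ to be chosen, put
$$\eta_i=c_12^{-i-2},\qquad q_i=\frac{c_1\eta_i}{4\sqrt{n_i}},\qquad a^{(i)}=a^{(i-1)}+\eta_in_i^{-1/4}\Big(1-\frac{\chi_i}{q_i}\Big),$$
where $\chi_i$ is an independent Bernoulli variable of mean $q_i$. The increment is centered, with variance at most $4\eta_i/c_1=2^{-i}$. So $a^{(i)}$ converges in $L^2$ to a centered variable $a$, and all the variances lie in $[1,2]$.

Restricting to the event that no coefficient makes the $i$th jump, we get
$$P_{n_i,d}(a^{(i)})\ge(1-q_i)^{n_i+1}P_{n_i,d}\big(a^{(i-1)}+\eta_in_i^{-1/4}\big).$$
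By \eqref{drift}, the right side is at least $\exp(-(db-c_1\eta_i/2)\sqrt{n_i})$ when $n_i$ is large. So we can choose $n_i$ with
$$P_{n_i,d}(a^{(i)})\ge2\exp\big(-(db-\eps_{n_i})\sqrt{n_i}\big),\qquad d=1,2.$$
Since $a^{(i-1)}$ has an independent standard normal summand, the total variation distance between the laws of $a^{(i)}$ and $a^{(i-1)}$ is at most $q_i+\eta_in_i^{-1/4}\le n_i^{-1/4}$. Therefore
$$P_{n_i,d}(a)\ge P_{n_i,d}(a^{(i)})-(n_i+1)\sum_{l>i}n_l^{-1/4}\ge\exp\big(-(db-\eps_{n_i})\sqrt{n_i}\big),$$
provided the $n_i$ increase fast enough. \hfill$\square$

\end{document}
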